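\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\Crit{\mathrm{Crit}}
\newcommand\crit{\mathrm{crit}}
\newcommand\Res{\mathrm{Res}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\fib{\mathrm{fib}}
\newcommand\DR{\mathrm{DR}}
\newcommand\red{_{red}}
\newcommand\bA{\mathbb A}
\newcommand\bL{\mathbb L}
\newcommand\bT{\mathbb T}
\newcommand\bV{\mathbb V}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cX{\mathcal X}
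\newcommand\cY{\mathcal Y}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}

\title{Shifted symplectic reduction of derived critical loci\\ by on-shell symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anel and Calaque showed that the shifted symplectic reduction of the derived critical locus of an invariant function $S:X\to\bA^1$ is again a derived critical locus. We remove the assumption that the symmetries act on $X$. A smooth groupoid on the classical critical scheme extends to a finite dimensional higher groupoid of symmetries of $(X,S)$, up to symmetries that are trivial on-shell, if and only if it preserves $S$ modulo the square of the jacobian ideal. The reduction theorem then applies. As a consequence, every d-critical stack of finite type is, up to a gerbe, the critical locus of a single function on a smooth stack. We also prove a derived version for arbitrary hamiltonian actions on $(-1)$-shifted symplectic schemes.
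\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper studies symmetries of a function that exist only on its critical locus, from the point of view of shifted symplectic geometry \cite{PTVV}.

\subsection*{Motivation: open gauge algebras}

Let $S$ be a function on a smooth variety $X$. Suppose that an algebraic group $G$ acts on $X$ and preserves $S$. Anel and Calaque proved \cite[Theorem A]{AC} that the derived critical locus has a moment map $\Crit(S)\to\g^*[-1]$, and that
\begin{equation}\label{eq:AC}
\Crit(S)\red\simeq\Crit(S\red),\qquad S\red:X/G\to\bA^1
\end{equation}
(see also \cite{BSS}). This is a geometric form of the classical Batalin--Vilkovisky (BV) construction. It was extended to groupoids and Lie algebroids by Grataloup \cite{Gr}, and to group stacks and families by Park \cite{Pa}.

In all these versions of \eqref{eq:AC} the symmetries are \textit{off-shell}, meaning that they act on $X$. The BV formalism was designed for a harder situation, in which the symmetries close only \textit{on-shell}, that is, on the critical scheme $Y$ cut out by the jacobian ideal $I$ \cite{HT,FK}. There is then no quotient of $X$, and the right hand side of \eqref{eq:AC} has no meaning.

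What is known in that situation comes from Darboux theorems. A $(-1)$-shifted symplectic stack is smooth-locally described by critical loci \cite{BBJ,BG,BBBJ}. Near a point with reductive stabilizer it is \'etale-locally of the form $\Crit(S\red)$ \cite[Theorem B]{Pa}. Globally there are obstructions, such as orientability \cite[\S2.5]{Jo} and a Witt class \cite{BG}. Global constructions therefore proceed by gluing over all charts, as in \cite{Jo,HHR}.

We show that these obstructions disappear once one also divides by symmetries that are trivial on $Y$, and that this can be done within finite dimensional algebraic geometry.

\subsection*{Main results}

We work over $\mathbb C$. Artin stacks and smooth groupoids may have higher stabilizers, as in \cite{AC}. A \textit{gerbe} is a smooth surjection with smooth surjective diagonal. It is bijective on geometric points and only enlarges the stabilizers.

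Let $R$ be a smooth groupoid of pure relative dimension on the classical scheme $Y$, for instance the action groupoid of any algebraic group. We call $R$ a groupoid of \textit{on-shell symmetries} if it preserves the class of $S$ modulo $I^2$ (Definition~\ref{def:onshell}).

\begin{ThmA}[see Theorem~\ref{thm:main} and Proposition~\ref{prop:reduction}]\label{thm:A}
The groupoid $R$ consists of on-shell symmetries if and only if there is a smooth groupoid $\cG$ on $X$ that preserves $S$, with a smooth surjective morphism $\cG|_Y\to R$ of groupoids on $Y$. In that case there is a universal such $\cG$.

The stack $\Crit(S)$ then has a shifted moment map $\Crit(S)\to\mathrm{Lie}(\cG)^*[-1]$. Its derived symplectic reduction is the derived critical locus of the function $S\red$ on the smooth Artin stack $X/\cG$. The truncation of this reduction is a gerbe over $Y/R$.
\end{ThmA}

No action on $X$, or even on $\Crit(S)$, is assumed, and there is no reductivity or affineness hypothesis. The new content is the first paragraph. Once $\cG$ exists, the moment map and the reduction come from the methods of \cite{AC}. For a group $G$, the Lie algebroid of the universal $\cG$ is an extension
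\[
0\longrightarrow\{v\in I\,T_X\mid v(S)=0\}\longrightarrow\mathrm{Lie}(\cG)\longrightarrow\g\otimes\cO_Y\longrightarrow0
\]
of coherent sheaves on $X$. Its locally free resolutions, which can be taken of length at most $\dim X$, are the ghosts and the ghosts for ghosts. The gerbe cannot be avoided, even if $G$ is finite and $X$ is allowed to change (\S\ref{ssec:Z4}).

\medskip

Applying Theorem~\ref{thm:A} to a disjoint union of charts, we get a global presentation of the d-critical stacks of Joyce \cite{Jo}.

\begin{ThmA}[see Theorem~\ref{thm:global}]\label{thm:B}
For every d-critical stack $\cY$ of finite type, there is a function on a smooth Artin stack whose critical locus is a gerbe over $\cY$, compatibly with the d-critical structures.
\end{ThmA}

This applies to moduli of sheaves on projective Calabi--Yau threefolds, with no orientation and no condition on stabilizers.

\medskip

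Theorems~\ref{thm:A} and \ref{thm:B} use only classical data. When a hamiltonian action on the derived scheme is given, its reduction is already defined in \cite{AC}. Our last result recovers that reduction, with its derived and symplectic structures, from a global function.

\begin{ThmA}[see Theorem~\ref{thm:derived}]\label{thm:C}
Let $Z$ be a quasi-compact $(-1)$-shifted symplectic derived scheme with a hamiltonian action of an affine algebraic group $G$. There are a smooth Artin $G$-stack $\cL$, an invariant function $f$ on $\cL$, and a lagrangian correspondence
\[
Z\red\longleftarrow\cD\red\longrightarrow\Crit(f\red)
\]
whose left leg is a gerbe and whose right leg is an isomorphism on truncations. If $Z=\Crit(S)$ and $G$ preserves the critical values, then $S$ is the pullback of $f$ along a smooth morphism $X\to\cL$.
\end{ThmA}

We treat only functions, hence only the shift $-1$. We do not prove Theorem~\ref{thm:C} when $Z$ itself is a stack.

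\medskip

Several ideas are borrowed. Bisubmersions were introduced by Androulidakis and Skandalis \cite{AS}. Resolving a singular foliation by a higher algebroid or groupoid is the theme of \cite{LLS,LL}. Weil restriction along closed immersions is used in \cite{HKR} to construct deformations to the normal bundle. Lemma~\ref{lem:local} rests on an argument of Tougeron \cite{Tou}, and is a variant of the comparison of charts in \cite{Jo}.

\subsection*{Description of the paper}

Section~\ref{sec:1} collects facts on smooth stacks, Weil restriction, and reduction by groupoids. Section~\ref{sec:2} defines on-shell symmetries and lifts each of them locally. Section~\ref{sec:3} assembles these lifts into a groupoid, and proves Theorems~\ref{thm:A} and \ref{thm:B}. Section~\ref{sec:4} proves Theorem~\ref{thm:C} by means of a moduli stack of lagrangians. Section~\ref{sec:5} contains examples.

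\section{Smooth stacks and reduction}\label{sec:1}

\subsection{Conventions}

Stacks are derived stacks for the \'etale topology \cite{HAG}, and fiber products and functors are derived. \textit{Artin} means geometric and locally of finite presentation. Smooth morphisms are geometric. A stack that is smooth over an underived stack is underived. A \textit{smooth variety} is a smooth scheme of finite type and pure dimension, possibly disconnected. We use the following standard facts.

\begin{enumerate}
\item[(a)] A morphism between smooth $T$-stacks is smooth at a point if and only if it is surjective on $H^0$ of the tangent complexes relative to $T$ at that point. This is an open condition.
\item[(b)] Taking quotients and \v{C}ech nerves identifies smooth groupoids on a geometric stack $X$ with smooth surjections $X\to\cX$, and $\cX$ is then geometric \cite[\S1.3.4]{HAG}.
\item[(c)] For a perfect complex $E$ on $T$, the stack $\bV(E)$ of sections of $E$ is Artin over $T$, with tangent complex $E$. It is smooth if $E$ is connective \cite[\S3.3]{To}.
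\end{enumerate}

A coherent sheaf $F$ on a smooth variety $X$ is a connective perfect complex. So $\bV(F)$ is a smooth Artin stack over $X$, with higher stabilizers in general. Smooth test objects do not see these stabilizers: if $a:U\to X$ is smooth, then $a^*F$ is a sheaf and
\begin{equation}\label{eq:discrete}
\Map_X(U,\bV(F))\simeq H^0(U,a^*F)
\end{equation}
is a set. If $F$ is an ideal, it is a subset of $H^0(U,\cO_U)$. This observation will provide all the coherences in Section~\ref{sec:3}.

\subsection{Weil restriction along a closed immersion}

Let $i:D\to T$ be a closed immersion of quasi-compact derived schemes such that $i_*\cO_D$ is perfect. This holds if $T$ is a smooth variety and $D$ is underived, or if $i$ is quasi-smooth, and it is stable under base change. For a $D$-stack $V$, define the $T$-stack $\Res(V)$ by
\[
\Map_T(T',\Res(V))=\Map_D(D\times_TT',V).
\]

\begin{Lem}\label{lem:weil}
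\begin{enumerate}
\item If $V\to D$ is smooth, then so is $\Res(V)\to T$. Its tangent complex at a section $g$ is $i_*g^*\bT_{V/D}$.
\item If $X$ is a smooth variety, the restriction map $X\times T\to\Res(X\times D)$ is smooth. Its tangent complex at $x$ is $x^*T_X\otimes J$, where $J=\fib(\cO_T\to i_*\cO_D)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The tangent complexes are read off from the functors of points, using the projection formula. Since $J$ is connective, (2) follows from (1).

For (1) we may take $T$ affine. If $V$ is an algebraic space \'etale over $D$, then $\Res(V)$ is the \'etale space of the sheaf $i_*V$, because $i_*$ commutes with base change for \'etale sheaves. If $V=\bV(E)$ is a vector bundle, then $\Res(V)=\bV(i_*E)$ is smooth by (c). For any $V'\to V$, the base change of $\Res(V')\to\Res(V)$ to an affine $T'$ is the Weil restriction of $V'\times_VD_{T'}$ along $D_{T'}\to T'$. The two cases thus combine to prove (1) for any disjoint union $V_0$ of schemes that are \'etale over affine spaces over $D$.

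Now let $V$ be smooth and $m$-geometric. Choose a smooth surjection $V_0\to V$ from such a $V_0$. It can be taken \'etale if $V$ is a scheme, and $(m-1)$-geometric otherwise. By induction $\Res(V_0)\to\Res(V)$ is smooth. Over a geometric point of $T$, the fiber of $D$ is empty or has that point as its truncation, so every smooth surjection onto it has a section. Hence $\Res(V_0)\to\Res(V)$ is surjective, and (b) concludes the proof.
\end{proof}

\subsection{Reduction by an off-shell groupoid}

Let $f$ be a function on a smooth Artin stack $\cX$. We write $\crit(f)$ for the truncation of $\Crit(f)$. Since $\bT_\cX$ is connective, $\crit(f)$ is the closed substack cut out by the \textit{jacobian ideal}, the image of $df:H^0(\bT_\cX)\to\cO_\cX$. By (a), this ideal commutes with smooth pullback.

The next statement is the groupoid form of \eqref{eq:AC}. It is implicit in \cite[\S3.2]{AC}; see also \cite{Gr}.

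\begin{Prop}\label{prop:reduction}
Let $\cG$ be a smooth groupoid on a smooth Artin stack $X$, with quotient $q:X\to\cX$ and Lie algebroid $\fa=\mathrm{Lie}(\cG):=\bT_{X/\cX}$. Let $S=S\red\circ q$. There is a moment map $\mu:\Crit(S)\to\fa^*[-1]:=\bV(\bL_{X/\cX}[-1])$. Its zero locus $Z(\mu)$ carries an action of $\cG$, with quotient
\[
\Crit(S)\red:=Z(\mu)/\cG\simeq\Crit(S\red).
\]
Moreover $\Crit(S)\leftarrow Z(\mu)\to\Crit(S\red)$ is a lagrangian correspondence.
\end{Prop}

\begin{proof}
The preimage of the zero section under $q^*T^*\cX\to T^*X$ is $\fa^*[-1]$, and the section $dS$ lifts to $q^*dS\red$. Thus $\Crit(S)\simeq X\times_{q^*T^*\cX}\fa^*[-1]$, and we let $\mu$ be the second projection. Then
\[
Z(\mu)\simeq X\underset{q^*T^*\cX}\times X\simeq X\underset{\cX}\times\Crit(S\red),
\]
which gives the action and its quotient. The lagrangian structure is the one constructed in \cite[\S3.2]{AC}, for the cartesian square with $M=P=X$, $B=\cX$ and $p=\mathrm{id}_\cX$.
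\end{proof}

\section{On-shell symmetries}\label{sec:2}

In Sections~\ref{sec:2} and \ref{sec:3} we fix a smooth variety $X$ and a function $S$ with jacobian ideal $I$, and we write $i:Y=\crit(S)\to X$. We also fix a smooth groupoid $R_\bullet$ on $Y$, with quotient $\cY$. We assume that the source and target maps $s,t:R=R_1\to Y$ have pure relative dimension.

\subsection{Symmetries and closures}

Let $U$ be a smooth scheme and $Y'\subset U$ a closed subscheme with ideal $J$. If $a,a':U\to X$ agree on $Y'$ and map it to $Y$, then
\begin{equation}\label{eq:taylor}
S\circ a-S\circ a'\in J^2.
\end{equation}
Indeed, in local coordinates $a-a'$ and $dS\circ a$ have entries in $J$, and Taylor's formula applies. So the class of $S$ modulo $I^2$ can be pulled back along any morphism to $Y$. Up to the locally constant function of critical values, this class is the d-critical structure of \cite[\S2.1]{Jo}.

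\begin{Def}\label{def:onshell}
We call $R$ a groupoid of \textit{on-shell symmetries} if the pullbacks of this class along $s$ and $t$ agree. Explicitly: for all $Y'\subset U$ as above, all $\rho:Y'\to R$, and all extensions $a,b:U\to X$ of $s\rho$ and $t\rho$, we have $S\circ b-S\circ a\in J^2$.
\end{Def}

\begin{Def}
An \textit{off-shell lift} of $R$ consists of a smooth surjection $X\to\cX$ along which $S$ descends to a function $S\red$, and a morphism $\crit(S\red)\to\cY$ under $Y$. It is a \textit{closure} if this morphism is a gerbe.
\end{Def}

\begin{Rem}\label{rem:gerbe}
Put $\cG=X\times_\cX X$. The morphism $\crit(S\red)\to\cY$ is always smooth and surjective, since $Y$ is a smooth cover of both sides. Its diagonal pulls back, along the smooth cover $R=Y\times_\cY Y$, to $\cG|_Y\to R$. Hence a lift is a closure exactly when $\cG|_Y\to R$ is smooth and surjective.
\end{Rem}

\subsection{Lifting a single symmetry}

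\begin{Def}
A \textit{bisubmersion} is a stack $U$ with two smooth morphisms $a,b:U\to X$ such that $S\circ a=S\circ b$, together with a morphism $\rho:Y_U\to R$ over $X\times X$. Here $Y_U:=\crit(S\circ a)=a^{-1}(Y)=b^{-1}(Y)$.
\end{Def}

\begin{Lem}\label{lem:local}
Let $R$ consist of on-shell symmetries. Then every $\mathbb C$-point of $R$ lies in the image of $Y_U$ for some bisubmersion $U$.
\end{Lem}

\begin{proof}
We work with henselian germs, and spread out at the end. Choose a scheme $R'$ smooth over $R$, with a point above the given one. The smooth maps $s,t:R'\to Y$ lift to smooth maps $a:U\to X$ and $b:U'\to X$ with $a^{-1}(Y)=R'=b^{-1}(Y)$ \cite[18.1.1]{EGA}. By purity, $\dim U=\dim U'$.

The Morse lemma with parameters gives decompositions $U=V\times\bA^c$ and $U'=V'\times\bA^{c'}$ in which
\[
S\circ a=F+\textstyle\sum z_j^2,\qquad S\circ b=F'+\sum z_j^2,
\]
where $F$ and $F'$ have zero hessian at the base point. Thus $R'=\crit(F)\subset V$ and $R'=\crit(F')\subset V'$ are embeddings of minimal dimension. It follows that $c=c'$, and that the identity of $R'$ extends to an isomorphism $h:V\to V'$.

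Choose coordinates $x$ on $V$ centered at the base point, and let $\partial F$ be the column of partial derivatives. By Definition~\ref{def:onshell}, $F'\circ h-F=\partial F^{T}E\,\partial F$ for some matrix $E$ of functions. Write
\[
F(x+v)=F(x)+\partial F^{T}v+v^{T}Q(x,v)\,v,\qquad Q(0,0)=0.
\]
Consider the equation $M+M^{T}Q(x,M\partial F)\,M=E$ for a matrix $M$. At $x=0$ it reads $M=E(0)$, so it has a solution by Hensel's lemma. The map $\psi(x)=x+M\partial F$ then satisfies $F\circ\psi=F'\circ h$. It is the identity on $R'$, and it is invertible because $\partial F$ vanishes to second order.

Therefore $h\psi^{-1}\times\mathrm{id}:U\to U'$ is an isomorphism that is the identity on $R'$ and matches the functions. Composing it with $b$ gives the required bisubmersion.
\end{proof}

\section{The universal closure}\label{sec:3}

The lifts of Lemma~\ref{lem:local} are not unique, and we make no attempt to choose them compatibly. Instead we show that all of them together form a smooth stack.

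\subsection{The universal bisubmersion}

\begin{Prop}\label{prop:universal}
Let $R$ consist of on-shell symmetries. Then the $\infty$-category of bisubmersions has a terminal object $\cG$, and $Y_\cG\to R$ is smooth and surjective.
\end{Prop}

\begin{proof}
All stacks in this proof lie over $X$ through a map called $a$, and Weil restriction is along $i:Y\to X$.

\medskip\noindent\textit{Step 1: choosing $\rho$ and $b$.}
View $R$ over $Y$ through $s$, and put
\[
P_1=\Res(R),\qquad P_2=P_1\underset{\Res(X\times Y)}\times(X\times X),
\]
where $P_1\to\Res(X\times Y)$ is induced by $(t,s)$. A map $T\to P_2$ over $X$ consists of a $Y$-morphism $\rho:Y\times_XT\to R$ and an extension $b:T\to X$ of $t\rho$. By Lemma~\ref{lem:weil}, both maps in $P_2\to P_1\to X$ are smooth, and
\[
\bT_{P_2/P_1}\simeq b^*T_X\otimes a^*I.
\]
The tangent map of $b$ on this complex is induced by the inclusion $I\subset\cO_X$.

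\medskip\noindent\textit{Step 2: imposing invariance.}
Since $a:P_2\to X$ is flat, $a^*I$ and $a^*(I^2)$ are ideals of $\cO_{P_2}$, and the second is the square of the first. Definition~\ref{def:onshell}, applied on an atlas of $P_2$, shows that $S\circ b-S\circ a$ is a section of $a^*(I^2)$. By \eqref{eq:discrete} it defines a morphism
\[
e:P_2\longrightarrow P_1\times_X\bV(I^2)
\]
of smooth $P_1$-stacks. Its tangent map relative to $P_1$ is a map of sheaves
\[
\theta:b^*T_X\otimes a^*I\longrightarrow a^*(I^2).
\]
We compute $\theta$ after including the target in $\cO_{P_2}$. There it is the derivative of the function $S\circ b-S\circ a$ along the fibers of $P_2\to P_1$. As $a$ factors through $P_1$, we get
\begin{equation}\label{eq:theta}
\theta(v\otimes h)=h\cdot\langle b^*dS,v\rangle.
\end{equation}

Since $b$ maps $a^{-1}(Y)$ to $Y$, the map $b^*dS:b^*T_X\to\cO_{P_2}$ lands in $a^*I$. Let $P_2^\circ\subset P_2$ be the open substack where it surjects onto $a^*I$. There $\theta$ is surjective by \eqref{eq:theta}, so $e$ is smooth. Hence the zero locus
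\[
P_3=P_2^\circ\underset{\bV(I^2)}\times X
\]
is smooth over $P_1$. Let $\cG\subset P_3$ be the open substack where $b$ is smooth. With the tautological $\rho$, it is a bisubmersion.

\medskip\noindent\textit{Step 3: the universal property.}
Let $(U,a,b,\rho)$ be a bisubmersion. The pair $(b,\rho)$ is a point of $\Map_X(U,P_2)$. The space of morphisms of bisubmersions $U\to\cG$ is the space of its lifts to $\cG$.

The map $U\to P_2$ lands in $P_2^\circ$, because on $U$ both $a^*I$ and $b^*I$ equal the jacobian ideal of $S\circ a=S\circ b$. The induced map $U\to\bV(I^2)$ is the element $S\circ b-S\circ a=0$ of the \textit{set} \eqref{eq:discrete}. So the space of lifts to $P_3$ is contractible. The lift lands in $\cG$ by (a), since $b$ is smooth on $U$. Thus $\cG$ is terminal.

\medskip\noindent\textit{Step 4: restriction to $Y$.}
The map $Y_\cG\to R$ is the smooth map $Y_\cG\to P_1\times_XY$ followed by the evaluation $P_1\times_XY\to R$, which is a morphism of smooth $Y$-stacks. A $K$-point of $P_1\times_XY$, for a field $K$, is given by a section $g$ of $R$ over $Y_K=Y\times_X\mathrm{Spec}\,K$. The tangent map of the evaluation there restricts $\Gamma(Y_K,g^*\bT_{R/Y})$ to the truncation $\mathrm{Spec}\,K$ of $Y_K$. As $\bT_{R/Y}$ is connective, this is an isomorphism on $H^0$. So $Y_\cG\to R$ is smooth.

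Its image is open, and contains every $\mathbb C$-point by Lemma~\ref{lem:local} and Step 3. It is therefore surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{Thm}\label{thm:main}
The groupoid $R$ has a closure if and only if it consists of on-shell symmetries. In that case there is a terminal off-shell lift $X\to\cX$, and it is a closure. Its Lie algebroid fits in a fiber sequence
\begin{equation}\label{eq:lie}
\{v\in I\,T_X\mid v(S)=0\}\longrightarrow\bT_{X/\cX}\longrightarrow i_*\bT_{Y/\cY}.
\end{equation}
\end{Thm}

\begin{proof}
Suppose that $R$ has a closure, with groupoid $\cG$, and take $(Y'\subset U,\rho,a,b)$ as in Definition~\ref{def:onshell}. \'Etale-locally near $Y'$, the map $\rho$ lifts to a smooth atlas of $\cG$, and this lift extends to $U$. We get extensions $a',b'$ of $s\rho,t\rho$ with $S\circ a'=S\circ b'$. By \eqref{eq:taylor}, $S\circ b-S\circ a\in J^2$.

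\medskip

Conversely, let $R$ consist of on-shell symmetries. The maps $R_m\to X^{m+1}$ form a simplicial object in the $\infty$-category of arrows of underived stacks. Let $\cE_m$ be the full subcategory of arrows over $R_m\to X^{m+1}$ spanned by the inclusions $Y_U\to U$ such that:
\begin{itemize}
\item the $m+1$ projections $U\to X$ are smooth;
\item they pull $S$ back to the same function, and $Y_U$ is its critical locus.
\end{itemize}
Composing with simplicial operators preserves these conditions. So the $\cE_m$ are the fibers of a cocartesian fibration $\cE\to\Delta^{op}$.

The category $\cE_0$ has the terminal object $\cG_0=X$, and $\cE_1$ has the terminal object $\cG_1=\cG$ of Proposition~\ref{prop:universal}. Let $[m]=A\cup A'$, where $A\cap A'$ is a single element, and assume that terminal objects $\cG_A$ and $\cG_{A'}$ exist. The arrow $R_m\to X^{m+1}$ is the fiber product, over $Y\to X$, of the arrows attached to $A$ and $A'$. The stack $\cG_A\times_X\cG_{A'}$ has smooth projections to $X$, so it defines an object of $\cE_m$. Any mapping space to this object is a product of two contractible spaces. By induction, every $\cE_m$ has a terminal object $\cG_m$, and
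\begin{equation}\label{eq:segal}
\cG_m\simeq\cG_A\times_X\cG_{A'}
\end{equation}
for every such decomposition.

By the dual of \cite[2.4.4.9]{HTT}, the $\cG_m$ form a section of $\cE\to\Delta^{op}$, which is terminal among all sections. We thus have a simplicial stack $\cG_\bullet$ and a simplicial map $Y_{\cG_\bullet}\to R_\bullet$. By \eqref{eq:segal} and \cite[6.1.2.6]{HTT}, $\cG_\bullet$ is a groupoid. It is smooth, so its quotient $\cX$ is a smooth Artin stack.

Functions on each $\cG_m$ form a set, so the equality $S\circ a=S\circ b$ is enough for $S$ to descend to $\cX$. The closed substack $\crit(S\red)$ pulls back to $Y_{\cG_m}$ in $\cG_m$. Hence it is the quotient of $Y_{\cG_\bullet}$, and it maps to $\cY$. This off-shell lift is a closure by Proposition~\ref{prop:universal} and Remark~\ref{rem:gerbe}. Through \v{C}ech nerves, off-shell lifts form a full subcategory of the sections of $\cE\to\Delta^{op}$, so this lift is terminal.

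Finally, $\bT_{X/\cX}$ is the restriction of $\bT_{\cG/X}$ to the unit section. The maps $\cG\to P_1\to X$ exhibit it as an extension of $i_*\bT_{Y/\cY}$ by the fiber of $\theta:T_X\otimes I\to I^2$. This gives \eqref{eq:lie}.
\end{proof}

Together with Remark~\ref{rem:gerbe} and Proposition~\ref{prop:reduction}, this proves Theorem~\ref{thm:A}.

\begin{Rem}
Closures also exist when $X$ is a smooth Artin stack of finite type and pure dimension. Choose a smooth variety $X_0$ covering $X$, and apply the theorem to $X_0$ and the cover $Y\times_XX_0\to\cY$. Then $X_0\to X$ is an off-shell lift. By terminality, $X_0\to\cX$ factors through a morphism $X\to\cX$, which is smooth and surjective.
\end{Rem}

\subsection{Proof of Theorem~\ref{thm:B}}

Recall from \cite[\S2.8]{Jo} that a d-critical stack is an underived Artin $1$-stack $\cY$ with a section $\sigma$ of a certain sheaf $\mathcal S^0_\cY$, subject to the following condition. The stack $\cY$ is covered by smooth maps $\crit(S_j)\to\cY$, where $S_j$ is a function on a smooth variety $X_j$, and $\sigma$ pulls back to the class of $S_j$ modulo the square of the jacobian ideal.

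\begin{Thm}\label{thm:global}
Let $(\cY,\sigma)$ be a d-critical stack of finite type. There are a smooth Artin stack $\cX$, a function $f$ on $\cX$, and a gerbe $\crit(f)\to\cY$ along which $\sigma$ pulls back to the class of $f$.
\end{Thm}

\begin{proof}
Choose finitely many charts $(X_j,S_j)$ covering $\cY$, with each $\crit(S_j)\to\cY$ of pure relative dimension. We make these relative dimensions equal by replacing some charts with $(X_j\times\bA^l,S_j)$. We then make the $\dim X_j$ equal by replacing some charts with $(X_j\times\bA^l,S_j+z_1^2+\dots+z_l^2)$, which does not change the critical loci.

Let $(X,S)$ be the disjoint union of the charts, and $Y=\crit(S)$. The class of $S$ comes from $\cY$, so $Y\times_\cY Y$ is a groupoid of on-shell symmetries. Take its closure $\cX$ and $f=S\red$. The two classes on $\crit(f)$ agree, because they agree on its smooth cover $Y$.
\end{proof}

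\section{Hamiltonian actions}\label{sec:4}

The fibers of $\Crit(S)\to X$ are lagrangian, so $X$ parametrizes a family of lagrangians in $\Crit(S)$. We now consider the moduli stack of all lagrangians of the same shape, in the spirit of \cite{Hi}. It is intrinsic to the symplectic scheme, so it inherits its symmetries.

\subsection{Exact structures}

For a morphism $D\to T$, let
\[
\cP(D/T)=\DR(D/T)/F^2=\fib\big(d:\Gamma(\cO_D)\to\Gamma(\bL_{D/T})\big),
\]
where $F^\bullet$ is the Hodge filtration. The boundary of a $0$-cocycle $\lambda$ of this complex is a relative closed $2$-form of degree $-1$. If that form is non-degenerate, we call $(D,\lambda)$ \textit{exact symplectic} over $T$. A function on $T$ gives a cocycle whose boundary is canonically zero. A correspondence is \textit{exact lagrangian} if it comes with a path between the pullbacks of the two cocycles, whose boundary is a lagrangian structure.

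We use the following results of Park \cite[Theorem A, and the corollary on Lagrangian factorizations]{Pa}. Let $U$ be an Artin stack.
\begin{enumerate}
\item[(P1)] An exact symplectic $N$ over $U$ has a moment map $N\to T^*U$. This identifies exact symplectic stacks over $U$ with exact lagrangians in $T^*U$.
\item[(P2)] The zero locus $N_*$ of the moment map is exact symplectic over the point. For any exact symplectic $W$, exact lagrangian correspondences $W\leftarrow D\to N_*$ are equivalent to exact lagrangian correspondences $W\times U\leftarrow D\to N$ over $U$.
\item[(P3)] If $N=U$ and $\lambda$ is a function $f$, then $N_*=\Crit(f)$.
\end{enumerate}
The apex $D$ does not change in (P2). Indeed, the moment map is the image of $\lambda$ under the second arrow of the fiber sequence $\cP(D/pt)\to\cP(D/U)\to\Gamma(D,\bL_U)$. Lifting $D$ to $N_*$ thus amounts to lifting $\lambda|_D$ to $\cP(D/pt)$.

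\medskip

Let $Z$ be a $(-1)$-shifted symplectic derived scheme with a hamiltonian action of an affine algebraic group $G$, in the sense of \cite[\S2.2]{AC}. The lagrangian $Z/G\to\g^*[-1]/G=T^*BG$ is automatically exact. Indeed, the obstruction lies in $H^1_{dR}(Z/G)$, which injects into $H^1_{dR}(Z)$ because $\pi_0(G)$ is finite. Its image is the de~Rham class of the symplectic form, and negatively shifted symplectic forms are exact \cite{Pa}.

By (P1), $Z/G$ is therefore exact symplectic over $BG$, with $(Z/G)_*=Z\red$. We fix such a structure $\lambda$. Two exact structures on the same form on $Z$ differ, up to equivalence, by an element of $H^0_{dR}(Z)$, that is, by a locally constant function.

\subsection{The stack of point-like lagrangians}

Assume that $Z$ is quasi-compact, and fix an integer $r$ with $r\geq\dim H^0(\bT_{Z,z})$ for all $z$.

\begin{Def}\label{def:L}
Let $\cL$ be the stack whose $T$-points are the following data:
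\begin{itemize}
\item a quasi-smooth closed immersion $i:D\to T$ of virtual codimension $r$, possibly empty;
\item a morphism $g:D\to Z$ and a function $\tau$ on $T$;
\item a path $\gamma:g^*\lambda\simeq\tau$ in $\cP(D/T)$ that makes $D\to Z\times T$ lagrangian over $T$.
\end{itemize}
We write $\cD\to\cL$ for the universal $D$, and $f$ for the universal $\tau$.
\end{Def}

The locus where $D$ is empty is an open substack, which $f$ identifies with $\bA^1$.

A \textit{chart} is a function $S$ on a smooth variety $X$ of dimension $r$, with an open immersion $C=\Crit(S)\to Z$ that preserves the exact structures. Charts cover $Z$. Indeed, \cite[Theorem 5.18]{BBJ} gives a critical presentation of dimension $\dim H^0(\bT_{Z,z})$ around each closed point $z$, to which we add squares and a constant. By (P2) applied to the identity of $C$, the closed immersion $p:C\to X$ and the function $S$ define a point $X\to\cL$. We call its path $\gamma_S$.

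\begin{Prop}\label{prop:L}
For every chart, the morphism $X\to\cL$ is smooth. Its image contains every geometric point of $\cL$ for which $D$ is non-empty and maps to $C$.
\end{Prop}

\begin{proof}
\textit{Step 1: representability.}
Let $(D,g,\tau,\gamma)$ be a $T$-point, with $T$ affine. We may replace $T$ by the open subscheme over which $g$ lands in $C$, since $X\times_\cL T$ is empty over the complement. A point of $X\times_\cL T$ consists of a point $x$ of $X$, an equivalence $\varphi:D\to x^*C$ over $C\times T$, and a path $S(x)\simeq\tau$ compatible with $\gamma$ and $\gamma_S$.

If we do not require $\varphi$ to be invertible, the pair $(x,\varphi)$ is just an extension of $pg:D\to X$ to $T$. By Lemma~\ref{lem:weil}, such pairs form a smooth $T$-stack $P$, with tangent complex $x^*T_X\otimes J$. Consider the perfect complex
\[
J_2=\fib\big(\cO_T\to\fib(i_*\cO_D\to i_*\bL_{D/T})\big),
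\]
whose formation commutes with base change. On $P$, the paths $\gamma$ and $\varphi^*\gamma_S$ lift the function $S(x)-\tau$ to a section $e$ of $J_2$. A compatible path $S(x)\simeq\tau$ is a null-homotopy of $e$. Invertibility of $\varphi$ is the vanishing of a perfect complex, so it is an open condition. Hence $X\times_\cL T$ is open in the zero locus of $e:P\to\bV(J_2)$, and it is Artin over $T$.

Smoothness can now be checked for $T=\mathrm{Spec}\,K$, with $K$ algebraically closed. If $D$ is empty, the fiber product is $\{x\mid S(x)=\tau,\ dS(x)\neq0\}$, which is smooth. From now on $D=\mathrm{Spec}\,\Sym(N[1])$ with $\dim_KN=r$. Let $y\in X(K)$ be the image of its point, and let $T_y$ be the tangent space of $X$ there.

\medskip\noindent\textit{Step 2: the section $e$ is a quadratic map.}
The complex $\DR(D/K)$ is the completed Koszul complex $\Sym(N[1])\otimes\Sym(N)$, which is quasi-isomorphic to $K$. Hence $J_2\simeq F^2\DR(D/K)$. This complex is connective, and $H^0(J_2)=\Sym^2N$. The last identification evaluates a closed $2$-form of degree $-2$ on the tangent complex $N^*[-1]$ of $D$.

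Let $D_0=y^*C$. The lagrangian intersection
\[
D\times_CD_0\simeq D\times_X\{y\}\simeq D\times T_y[-1]
\]
is $(-2)$-shifted symplectic \cite[Theorem 2.9]{PTVV}. Its tangent complex is thus $Q[-1]$, for a non-degenerate quadratic space $Q$ that fits in an exact sequence
\[
0\longrightarrow T_y\longrightarrow Q\longrightarrow N^*\longrightarrow0.
\]
A $K$-point of $P$ is a section of $D\times_CD_0\to D$. Taking tangent maps identifies homotopy classes of sections with splittings $v:N^*\to Q$, as both are torsors under $T_y\otimes N$. By construction, $e(v)$ is the loop formed by two null-homotopies of the symplectic form on $D$, one from each lagrangian. It is therefore the pullback along the section of the symplectic form of $D\times_CD_0$. Up to a non-zero constant, $e(v)\in\Sym^2N$ is the pullback along $v$ of the quadratic form of $Q$.

\medskip\noindent\textit{Step 3: conclusion.}
In \'etale coordinates at $y$ we have $P\simeq\bV(T_y\otimes J)$, with $H^0(J)=N$. So $P$ is the product of the affine space of splittings with classifying stacks of vector groups. Likewise $\bV(J_2)$ is the product of $\Sym^2N$ with such classifying stacks. On $H^0$, the tangent map of $e$ is thus the derivative of the quadratic map of Step 2.

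Let $e(v)=0$. Then $v(N^*)$ is a maximal isotropic complement of $T_y$, so it pairs perfectly with $T_y$. The derivative at $v$ becomes the symmetrization $T_y\otimes N\simeq N\otimes N\to\Sym^2N$, which is onto. By (a), the zero locus of $e$ is smooth.

At a zero of $e$, the map $\varphi:D\to D_0$ respects the lagrangian structures. So the equivalence $\bT_{D/C}\simeq\bL_D[-2]$ factors through $\varphi^*\bL_{D_0}[-2]\to\bL_D[-2]$. These are vector bundles of rank $r$ with the same shift, so $\varphi$ is \'etale, hence invertible. Thus $X\times_\cL T$ is the whole zero locus of $e$.

It remains to find a zero. Write $T_y=A_0\oplus A_1$, with $A_0$ the radical of the restricted form. There is an orthogonal decomposition $Q=(A_0\oplus A_0')\perp A_1\perp A_2$, where $A_0'$ is isotropic and dual to $A_0$. As $\dim Q=2\dim T_y$, we have $\dim A_2=\dim A_1$. The sum of $A_0'$ and the graph of an anti-isometry $A_1\to A_2$ is an isotropic complement of $T_y$.
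\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{Thm}\label{thm:derived}
The stack $\cL$ is a smooth Artin stack, with an action of $G$ that preserves $f$. The stack $\cD\red:=Z\red\times_{Z/G}\cD/G$ is a lagrangian correspondence between $Z\red$ and $\Crit(f\red)$. It is a gerbe over the former, and has the same truncation as the latter.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:L}, finitely many charts and the open substack $\bA^1$ form a smooth atlas of $\cL$. For each chart, $C=\cD\times_\cL X\to\cD$ is a smooth section of $g:\cD\to Z$ over $C$, and it surjects onto $g^{-1}(C)$. So $g$ is smooth and surjective. Over $C$, its diagonal pulls back along a smooth cover to the smooth surjection $C\times_\cD C\to C$. Hence $g$ is a gerbe.

Definition~\ref{def:L} makes sense for an exact symplectic stack over any base, and it commutes with base change. Apply it to $Z/G\to BG$. We obtain the quotients $\cL/G$ and $\cD/G$, the function $f\red$, and an exact lagrangian correspondence over $\cL/G$:
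\[
Z/G\underset{BG}\times\cL/G\longleftarrow\cD/G\longrightarrow(\cL/G,f\red).
\]
By (P2) applied to the identity of $Z\red$, there is also an exact lagrangian correspondence $Z\red\times BG\leftarrow Z\red\to Z/G$ over $BG$. We pull it back to $\cL/G$ and compose, which gives
\[
Z\red\times\cL/G\longleftarrow\cD\red\longrightarrow(\cL/G,f\red).
\]
By (P2) and (P3), this is a lagrangian correspondence $Z\red\leftarrow\cD\red\to\Crit(f\red)$.

Its left leg is a base change of the gerbe $\cD/G\to Z/G$. The map $Z\red\to Z/G$ is an isomorphism on truncations, and hence so is $\cD\red\to\cD/G$. Finally, the truncation of $\cD/G$ and the stack $\crit(f\red)$ are closed substacks of $\cL/G$. They coincide, since both pull back to $\crit(S)$ on each chart and to the empty scheme on $\bA^1$.
\end{proof}

Suppose now that $Z=\Crit(S)$ and that $G$ preserves the critical values. After adding an invariant locally constant function to $\lambda$, we may assume that $\lambda$ restricts to the exact structure of $\Crit(S)$. For $r=\dim X$, the pair $(X,S)$ is then itself a chart. Proposition~\ref{prop:L} gives the last assertion of Theorem~\ref{thm:C}.

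\section{Examples}\label{sec:5}

\subsection{Off-shell actions and trivial symmetries}

If $G$ acts on $X$ and preserves $S$, then $X\to X/G$ is a closure of the action groupoid of $Y$, and its gerbe is an isomorphism. For this closure, Proposition~\ref{prop:reduction} is the equivalence \eqref{eq:AC}. The canonical map $X/G\to\cX$ to the universal closure adds the trivial symmetries of \eqref{eq:lie}.

For $S=0$ we have $I=0$ and $\cX=\cY$. For $S=x^2$ on $\bA^1$ and the trivial groupoid, $P_2$ is the plane with coordinates $(x,u)$, with $b=ux$ and $e=u^2-1$. So $\cX=\bA^1/\mu_2$.

\subsection{The gerbe is necessary}\label{ssec:Z4}

Take $X=\mathbb G_m\times\bA^1$ and $S=(x-1)z^2$, so that $I=(z^2,(x-1)z)$. Let $G=\mathbb Z/4$ act through $\kappa(x,z)=(x^{-1},\sqrt{-1}\,z)$. This action preserves $I$, and
\[
S-S\circ\kappa=x^{-1}(x-1)^2z^2\in I^2.
\]
So $G$ acts on $Y$ by on-shell symmetries. We claim that $Y/G$ is not the critical locus of any function on any smooth Artin stack. The argument is an equivariant form of the orientation obstruction of \cite[\S2.5]{Jo}.

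Suppose that it is. The ambient stack has finite stabilizers along $Y/G$, so its tangent complex restricts to an equivariant vector bundle $E$ on the curve $\Gamma=\{z=0\}\subset Y$. The hessian is an invariant symmetric map $H:E\to E^*$, with cokernel
\[
\Omega^1_Y|_\Gamma\simeq\cO_\Gamma\oplus\cO_\Gamma/(x-1).
\]
Put $N=E/\ker H$. Then $\det H$ is an invariant section of $(\det N^*)^{\otimes2}$ whose only zero is a simple zero at $x=1$. Choose a trivialization $\ell$ of $\det N^*$. We have $\kappa^*\ell=c\,x^m\ell$ and $\det H=c'x^l(x-1)\ell^2$, for non-zero constants $c,c'$ and integers $m,l$. Invariance reads
\[
-c^2x^{2m-l-1}=x^l,
\]
which is impossible by parity.

\subsection{Sheaves on Calabi--Yau threefolds}

Let $\mathcal M$ be an open substack of finite type of the moduli stack of coherent sheaves on a smooth projective Calabi--Yau threefold. It is d-critical by \cite{PTVV} and \cite[Theorem 3.18]{BBBJ}. Theorem~\ref{thm:global} gives a regular function $f$ on a finite dimensional smooth Artin stack, whose critical locus is a gerbe over $\mathcal M$.

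The charts used in the proof map smoothly to this stack, and vanishing cycles commute with smooth pullback. The vanishing cycle sheaves of these charts, which are the local input of cohomological Donaldson--Thomas theory, are therefore pullbacks, up to a shift, of the vanishing cycle sheaf of the single function $f$.

\begin{thebibliography}{BBBJ}

\bibitem[AS]{AS} I.~Androulidakis, G.~Skandalis, \textit{The holonomy groupoid of a singular foliation}, J. Reine Angew. Math. 626 (2009).

\bibitem[AC]{AC} M.~Anel, D.~Calaque, \textit{Shifted symplectic reduction of derived critical loci}, arXiv:2106.06625.

\bibitem[BBBJ]{BBBJ} O.~Ben-Bassat, C.~Brav, V.~Bussi, D.~Joyce, \textit{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015).

\bibitem[BSS]{BSS} M.~Benini, P.~Safronov, A.~Schenkel, \textit{Classical BV formalism for group actions}, arXiv:2104.14886.

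\bibitem[BG]{BG} E.~Bouaziz, I.~Grojnowski, \textit{A $d$-shifted Darboux theorem}, arXiv:1309.2197.

\bibitem[BBJ]{BBJ} C.~Brav, V.~Bussi, D.~Joyce, \textit{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019).

\bibitem[FK]{FK} G.~Felder, D.~Kazhdan, \textit{The classical master equation}, arXiv:1212.1631.

\bibitem[Gr]{Gr} A.~Grataloup, \textit{Derived symplectic reduction and L-equivariant geometry}, arXiv:2302.04036.

\bibitem[EGA]{EGA} A.~Grothendieck, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[HKR]{HKR} J.~Hekking, A.~Khan, D.~Rydh, \textit{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, preprint.

\bibitem[HT]{HT} M.~Henneaux, C.~Teitelboim, \textit{Quantization of gauge systems}, Princeton University Press, 1992.

\bibitem[HHR]{HHR} B.~Hennion, J.~Holstein, M.~Robalo, \textit{Gluing invariants of Donaldson--Thomas type, Part I: the Darboux stack}, preprint, 2024.

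\bibitem[Hi]{Hi} N.~Hitchin, \textit{The moduli space of complex Lagrangian submanifolds}, Asian J. Math. 3 (1999).

\bibitem[Jo]{Jo} D.~Joyce, \textit{A classical model for derived critical loci}, J. Differential Geom. 101 (2015).

\bibitem[LLS]{LLS} C.~Laurent-Gengoux, S.~Lavau, T.~Strobl, \textit{The universal Lie $\infty$-algebroid of a singular foliation}, Doc. Math. 25 (2020).

\bibitem[LL]{LL} C.~Laurent-Gengoux, R.~Louis, \textit{The holonomy Lie $\infty$-groupoid of a singular foliation I}, preprint.

\bibitem[HTT]{HTT} J.~Lurie, \textit{Higher topos theory}, Princeton University Press, 2009.

\bibitem[PTVV]{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e, G.~Vezzosi, \textit{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).

\bibitem[Pa]{Pa} H.~Park, \textit{Shifted symplectic pushforwards}, arXiv:2406.19192.

\bibitem[To]{To} B.~To\"en, \textit{Derived algebraic geometry}, EMS Surv. Math. Sci. 1 (2014).

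\bibitem[HAG]{HAG} B.~To\"en, G.~Vezzosi, \textit{Homotopical algebraic geometry II}, Mem. Amer. Math. Soc. 193 (2008).

\bibitem[Tou]{Tou} J.-C.~Tougeron, \textit{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier 18 (1968).

\end{thebibliography}

\end{document}
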